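\documentclass{amsart}
\usepackage{amssymb}
\usepackage[svgnames]{xcolor}
\usepackage[colorlinks=true,citecolor=DarkGreen,linkcolor=MidnightBlue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{{\color{DarkGreen}\emph{#1}}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Braid}{\mathfrak{B}}\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cyc}{\operatorname{cyc}}

\title[Hurwitz Curves of Polynomials]{Hurwitz Curves of Polynomials and a Euclidean Algorithm on Plane Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Symmetric group, Noncrossing partitions, Hurwitz action, Plane trees, Complex polynomials}
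\subjclass[2020]{05E16 (primary), and 14H30, 20B30, 20F36, 57M12 (secondary)}

\begin{abstract}
The complex polynomials with prescribed ramification over a fixed finite set, and with one further critical value, form an algebraic curve. We determine all of its components, for arbitrary ramification; in particular the indecomposable polynomials form a single irreducible curve. As a consequence we show that primitive reduced factorizations of a long cycle are classified up to the Hurwitz action by the cycle types of their factors, as soon as one factor is a transposition. The proof is a Euclidean algorithm on pairs of plane trees.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a group with a generating set that is a union of conjugacy classes. A factorization $c=x_1x_2\cdots x_k$ in $G$ is \defn{reduced} if the word lengths of the factors add up to that of $c$. Such factorizations encode the chains below $c$ in the prefix order of $G$, and the braid group $\Braid_k$ permutes them through the \defn{Hurwitz action}. M\"uhle and Nadeau \cite{MN} described the orbits on maximal chains for the alternating group generated by $3$-cycles. As they explain, the interest of such orbits is that they classify branched coverings of the sphere up to deformation.

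\medskip

The classical instance is the symmetric group $\Sym_N$ generated by transpositions, with $c$ an $N$-cycle. The reduced factorizations of $c$ are then the chains in the lattice of noncrossing partitions \cite{Biane}. They are also the monodromy data of complex polynomials of degree $N$ with $k$ critical values, and the Hurwitz orbits are the topological types of these polynomials \cite[Section~5.4]{LZ}. Two invariants of an orbit are evident: the multiset of cycle types of the factors, called the \defn{passport}, and the group that the factors generate. This group is primitive precisely when the polynomial is \defn{indecomposable}, that is, not a composition of polynomials of smaller degree.

It is an old problem to decide when the passport determines the orbit. It does so if all factors are transpositions \cite{Hurwitz}, if all but one are (see \cite{Wajnryb}), and if every factor is a single cycle \cite[Theorem~5.4.11]{LZ}; see also \cite{LO}. Khovanskii and Zdravkovska \cite{KZ} treated passports in which few critical points share a critical value, which covers the range $k\geq 3N/4$. Small degrees were computed in \cite{EHZZ}. More recently, Bogatyr\"ev and Gendron \cite{BG} settled the passports made of two involutions and any number of transpositions, by classifying the components of the space of solvable Pell--Abel equations. General stabilization theorems such as those of \cite{Kulikov} need more branch points than a polynomial has. On the negative side, in degrees $7$, $13$ and $15$ there are passports with $k=3$ that carry several orbits of indecomposable polynomials \cite{JZ}.

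\medskip

In this article we show that one transposition suffices, whatever the other factors are, and that it is the only factor that has to be moved. Fix a set $V=\{\xi_1,\ldots,\xi_r\}\subset\CC$ and partitions $\lambda_1,\ldots,\lambda_r$ of $N$ such that
\begin{equation}\label{eq:RH}
	\sum_{i=1}^{r}\bigl(N-\#\lambda_i\bigr)=N-2,
\end{equation}
where $\#\lambda$ is the number of parts of $\lambda$. Let $\HH$ be the set of polynomials of degree $N$, up to substitutions $z\mapsto az+b$, that have local degrees $\lambda_i$ above $\xi_i$ for every $i$, and a further critical value $s\notin V$. By \eqref{eq:RH} the value $s$ is unique and \defn{simple}: its monodromy is a transposition. Recording $s$ makes $\HH$ a finite covering of $\CC\setminus V$, which we call a \defn{Hurwitz curve}. Our first main result concerns its indecomposable part.

\begin{theorem}\label{thm:curve}
	The curve $\HH$ contains an indecomposable polynomial if and only if, for every $i$, the parts of $\lambda_i$ have greatest common divisor $1$. In that case the indecomposable polynomials form exactly one connected component of $\HH$, and hence an irreducible curve.
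\end{theorem}

For $r=2$ this is an irreducibility theorem for Hurwitz spaces with four branch points, three of which carry unbounded ramification. The special case in which $r=2$ and all parts are at most $2$ is that of the Zolotarev polynomials, where the statement amounts to the irreducibility of the modular curve $X_1(N)$; compare \cite{BG}. The remaining components can be described as well.

\begin{theorem}\label{thm:all}
	Every $p\in\HH$ can be written as $p=f\circ g$ with $g$ indecomposable of degree at least $2$, uniquely up to inserting an affine map and its inverse between $f$ and $g$. Two polynomials lie in the same component of $\HH$ if and only if they can be written as $f\circ g$ and $f\circ g'$, where $g$ and $g'$ are indecomposable and have the same local degrees above each point of $f^{-1}(V)$.
\end{theorem}

If the other critical values are allowed to move too, we obtain the following statement about the Hurwitz action.

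\begin{theorem}\label{thm:orbits}
	Consider two reduced factorizations of an $N$-cycle $c$ with the same passport, each generating a primitive group. If one of the factors is a transposition, then they lie in the same Hurwitz orbit. Equivalently, an indecomposable polynomial with a simple critical value is determined topologically by its passport.
\end{theorem}

The examples of \cite{JZ} show that the transposition cannot simply be dropped.

Removing the transposition cuts the cactus of the factorization, in the sense of \cite{GJ,EHZZ}, into two plane trees. Moving $s$ lets these trees trade branches, but only at places where their two tours meet, and this imposes a congruence modulo the greatest common divisor of their sizes. We overcome the congruence by an analogue of the Euclidean algorithm: either one tree can be reduced to a star, or both trees cover a common smaller tree and the polynomial is decomposable.

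\medskip

This article is organized as follows. Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:pairs} translates the problem into two moves on pairs of plane trees. In Section~\ref{sec:moving} we learn how to carry ramified vertices from one part of a tree to another. Section~\ref{sec:euclid} contains the Euclidean algorithm, and in Section~\ref{sec:orbits} we connect its possible outputs and prove the three theorems. Section~\ref{sec:extensions} gives a consequence and two open questions.

%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Hurwitz Action}
Permutations act on the right, and $\cyc(x)$ counts the cycles of $x$ including fixed points. A factorization $c=x_1\cdots x_k$ of an $N$-cycle is reduced when $\sum_i\bigl(N-\cyc(x_i)\bigr)=N-1$. The $i$th generator of $\Braid_k$ replaces $(x_i,x_{i+1})$ by $(x_{i+1},x_{i+1}^{-1}x_ix_{i+1})$. The full twist conjugates all factors by $c$, and $c$ generates its own centralizer. Hence two factorizations of $c$ that are simultaneously conjugate lie in the same orbit.

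Let $\lambda_1,\ldots,\lambda_r$ satisfy \eqref{eq:RH}. We allow $\lambda_i=(1^N)$, and so we may assume $r\geq 2$. A \defn{pointed factorization} is a tuple
\begin{displaymath}
	(x_1,\ldots,x_i,t,x_{i+1},\ldots,x_r),\qquad 0\leq i\leq r,
\end{displaymath}
up to simultaneous conjugation, where $x_j$ has cycle type $\lambda_j$, $t$ is a transposition, and the product is an $N$-cycle. Two pointed factorizations are \defn{equivalent} if they are related by the two Hurwitz moves that pass $t$ over its neighbor,
\begin{equation}\label{eq:moves}
	(t,x)\mapsto(x,x^{-1}tx)\qquad\text{and}\qquad(t,x)\mapsto(txt,t),
\end{equation}
and by their inverses. These moves describe the change of monodromy when $s$ passes a point of $V$ on one side or the other. By Riemann's existence theorem, the components of $\HH$ therefore correspond to the equivalence classes. Decompositions $p=f\circ g$ correspond to block systems of the monodromy group, the blocks being the fibres of $g$. We refer to \cite[Chapters~1 and~5]{LZ} for these standard facts.

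\subsection{Plane Trees}
A \defn{plane tree} $T$ has a cyclic order on the edges at each vertex; we write $|T|\geq 1$ for its number of edges. A \defn{dart} is an oriented edge. The \defn{successor} of a dart leaves its head along the next edge in the cyclic order. Taking successors runs through all $2|T|$ darts; this is the \defn{tour} of $T$.

The \defn{branch} of a dart $\delta$ consists of its edge and everything beyond its head. We call $\delta$ the \defn{top dart} and its head the \defn{top vertex} of the branch. The \defn{children} of the branch, or of its top vertex, are the branches of the other edges at the top vertex, in the order of the tour. The tour runs through a branch $S$ in $2|S|$ consecutive darts.

A \defn{covering} of plane trees is a map on darts that commutes with reversal and with taking successors. The degree of a vertex is then a multiple of the degree of its image. The quotient is the \defn{order} of the vertex, which is \defn{ramified} if its order exceeds $1$.

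Let $\Gamma$ be the tree with one central vertex and leaves $1,\ldots,r$ in cyclic order. A \defn{$\Gamma$-tree} is a plane tree with a covering to $\Gamma$ that is unramified over the center. The vertices over the center are its \defn{sheets}, and those over the leaf $i$ have \defn{color} $i$. A vertex of color $i$ and degree $1$ is a \defn{slot}. From now on coverings, and equalities between trees or branches, are understood to respect the maps to $\Gamma$.

\begin{lemma}\label{lem:leaves}
	A $\Gamma$-tree with a ramified vertex has at least two sheets that are adjacent to only one ramified vertex. Every $\Gamma$-tree has slots of all colors, with at most one exception.
\end{lemma}
\begin{proof}
	Delete the slots. The leaves of the remaining tree are sheets, which proves the first claim. The second claim follows, and is clear for $\Gamma$ itself.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Pairs of Plane Trees}\label{sec:pairs}
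%%%%%%%%%%%%%%%%%%%%%%

\subsection{States and Moves}
We write a tree with a marked dart as the list $(S_1,\ldots,S_q)$ of the branches at the tail of that dart, in cyclic order and beginning with the marked one. A \defn{state} is an unordered pair $(A,B)$ of marked $\Gamma$-trees whose marks have the same image in $\Gamma$, and whose vertices of color $i$ have degrees $\lambda_i$ when taken together. There are two moves on states. To \defn{advance} is to replace both marks by their successors. To \defn{swap} is to perform
\begin{displaymath}
	\bigl((S_1,\ldots,S_q),(S'_1,\ldots,S'_{q'})\bigr)\longmapsto\bigl((S_2,\ldots,S_q,S'_1),(S'_2,\ldots,S'_{q'},S_1)\bigr).
\end{displaymath}
Thus the two marked branches trade places, and both marks skip over them. States related by these moves and their inverses are \defn{equivalent}.

A \defn{common quotient} of a state is a $\Gamma$-tree that is covered by both $A$ and $B$ in such a way that the two marks have the same image. A state is \defn{primitive} if no equivalent state has a common quotient other than $\Gamma$.

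\begin{proposition}\label{prop:dictionary}
	The equivalence classes of pointed factorizations are in bijection with those of states. If a factorization generates a primitive group, then the corresponding states are primitive.
\end{proposition}
\begin{proof}
	Take a pointed factorization in which $t=(\alpha\;\beta)$ follows $x_i$. Join each of the numbers $1,\ldots,N$ to the cycles of $x_1,\ldots,x_r$ that contain it. Order the edges at a number by $1,\ldots,r$, and those at a cycle as the cycle prescribes. This graph has $rN$ edges and, by \eqref{eq:RH}, $rN+2$ vertices. By transitivity it would become connected if we joined $\alpha$ to $\beta$. It therefore consists of two $\Gamma$-trees, containing $\alpha$ and $\beta$ respectively. At these two sheets we mark the darts of color $i+1$, taken modulo $r$.

	Two steps of the tour lead from the dart of color $j$ at a sheet $\gamma$ to the dart of color $j+1$ at $\gamma^{x_j}$. So the two trees of any state marked at sheets carry the two cycles of $x_{i+1}\cdots x_rx_1\cdots x_i$, which $t$ joins. Hence every such state arises. The only ambiguity is between $(x_1,\ldots,x_r,t)$ and $(t,x_1,\ldots,x_r)$, and these are equivalent by the second move of \eqref{eq:moves} and conjugation by $t$.

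	The first move of \eqref{eq:moves} advances twice, and the second one is a swap at two sheets. A swap at two colored vertices is the composite of an advance, an inverse swap and an advance. This proves the first claim. If a state marked at sheets has a common quotient $F\neq\Gamma$, then the fibres over the sheets of $F$ are permuted by each $x_j$, and one of them contains both $\alpha$ and $\beta$. They form a nontrivial block system.
\end{proof}

A swap rotates the concatenation of the two lists by one place. This gives the following lemma, on which all our constructions rest.

\begin{lemma}\label{lem:rotation}
	The state $\bigl((S_1,\ldots,S_q),(S_{q+1},\ldots,S_{q+q'})\bigr)$ is equivalent to
	\begin{displaymath}
		\bigl((S_{i+1},\ldots,S_{i+q}),(S_{i+q+1},\ldots,S_{i+q+q'})\bigr)
	\end{displaymath}
	for every $i$, where indices are read modulo $q+q'$.
\end{lemma}

\subsection{Good Branches}
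Let $F$ be a $\Gamma$-tree and $\varphi$ a dart of $F$. Label the darts of a branch $S$, in the order of the tour, by $\varphi$ and its iterated successors. We call the labels \defn{phases}, and we say that $S$ is \defn{good} at $\varphi$ if reversing any of its darts reverses the phase. The following facts are immediate by induction on $|S|$.
\begin{enumerate}
	\item[(G1)] The phases of the top darts of consecutive good branches at a vertex run consecutively around one vertex of $F$. A branch is good if and only if its children are good and the degree of its top vertex is a multiple of the degree of the head of $\varphi$.
\end{enumerate}
The vertices of a good branch thus lie over vertices of $F$ and have orders. A good branch without ramified vertices is a copy of the branch of $\varphi$; we call it \defn{short}.
\begin{enumerate}
	\item[(G2)] Suppose that $S$ is good and that all its ramified vertices lie over a vertex $u$ of $F$. If the branch of $\varphi$ does not contain $u$, then $S$ is short. Otherwise $S$ has exactly one vertex over $u$, and the children of this vertex are short.
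	\item[(G3)] All branches that are good at $\varphi$ have the same size modulo $|F|$.
\end{enumerate}

Now let $(A,B)$ be a state in which $B$ covers $F$. Fix a \defn{stretch} of the tour of $A$ that contains the mark and is at most one full turn long. As we advance along the stretch, each of its darts is marked together with a dart of $B$, and we take the image of the latter in $F$ as its phase. A branch in the stretch is called good if it is good at the phase of its top dart. By (G3), replacing it by another good branch does not affect the other phases. For $F=\Gamma$ every branch is good, and no stretch needs to be chosen.

Let $v$ be the top vertex of a good branch. Advance until the mark of $A$ leaves $v$ in a chosen direction, and let $v'$ be the tail of the mark of $B$. In the cyclic concatenation of the two lists, omit the entry that leads to the parent of $v$. What remains is the sequence of children of $v$, with the list of $B$ inserted at the chosen place. Its entries are good and have consecutive phases. By Lemma~\ref{lem:rotation} we may take any $\deg v$ or any $\deg v'$ consecutive entries as the new tree $B$, and the other entries as the new children of $v$. The new $B$ covers $F$, the branch at $v$ remains good, and the marks remain in phase. We say that we \defn{insert} $B$ at $v$ and \defn{cut off} those entries.

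%%%%%%%%%%%%%%%%%%%%%%
\section{Moving Ramified Vertices}\label{sec:moving}
%%%%%%%%%%%%%%%%%%%%%%

Fix a $\Gamma$-tree $F$ and a vertex $u$ of $F$. The \defn{star} $F[e]$ is obtained by repeating the list of $F$ at $u$ exactly $e$ times. It covers $F$, its \defn{center} has order $e$ over $u$, and $F[1]=F$. The rotations of $F[e]$ act transitively on the darts over any given dart of $F$. So if $B$ is a star, then a state is determined by $A$, its mark, and the phase of that mark.

In this section we start from states in which $B$ is such a star, and all branches lie in one fixed stretch. A \defn{wheel} is a vertex over $u$ in a good branch, and it is \defn{loose} if its children are short. We also regard the center of $B$ as a loose wheel. Wheels of order $1$ are allowed.

\begin{lemma}\label{lem:permute}
	The orders of the loose wheels can be permuted arbitrarily.
\end{lemma}
\begin{proof}
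	Insert $B$ at a loose wheel of order $m$ and cut off $m\deg u$ entries. This interchanges the orders of that wheel and of $B$.
\end{proof}

Let $u'\neq u$ be a second vertex of $F$. A wheel of order $m$ has $m-1$ or $m$ children whose phase points from $u$ towards $u'$. We say that the first $m-1$ of them occupy the \defn{positions} $1,\ldots,m-1$.

\begin{lemma}\label{lem:shift}
	Let $B=F[f]$, and let $w$ be a wheel of order $m$ whose children are short except for one child $S$ at position $a$.
	\begin{enumerate}
		\item[(i)] If $f\nmid a$ or $f\nmid m-a$, then we can interchange the orders of $w$ and $B$, with $S$ remaining at some position of $w$.
		\item[(ii)] If $m\nmid a+f$, then we can move $S$ to the position $a+f\bmod m$ without changing any order.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Record the gaps $(a,b)=(a,m-a)$. We may insert $B$ immediately before or after $S$, and cut off short entries immediately before or after $S$. This adds $f$ to one gap, and subtracts $f$ or $m$ from one gap. It is possible whenever both gaps remain positive, and the number subtracted is the new order of $B$.

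	For (i) assume $f\nmid a$; the other case is symmetric. Apply $(a,b)\to(a-f,b+f)$ until $a<f$, and then $(a,b)\to(a,b+f-m)=(a,f-a)$. Note that the final position is $a\bmod f$.

	For (ii) use $(a,b)\to(a+f,b-f)$ if $a+f<m$. Otherwise use $(a,b)\to(a+f-m,b)$, which interchanges the two orders, and then apply (i) with $f$ and $m$ interchanged.
\end{proof}

A \defn{hub} is a ramified vertex of a good branch that is not a wheel, and below which all ramified vertices are wheels. By (G2), the wheels below a hub are loose. The next lemma is where we get past the congruence mentioned in the introduction.

\begin{lemma}\label{lem:landing}
	Let $y$ be a hub of order $h$ over $u'$, and let $w$ be a loose wheel of order $m$ in $A$ that is not below $y$. Suppose that $B$ or some wheel below $y$ has an order $f$ that is not divisible by $m$. Then we can replace $y$ by an unramified vertex, and create a hub of order $h$ over $u'$ in the child at some position of $w$. The wheel $w$ keeps its order. The only other change is that the orders of $B$ and of the wheels below $y$ are redistributed among $B$ and the wheels below these two vertices.
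\end{lemma}
\begin{proof}
	Let $M$ be the largest order among $w$, $B$ and the wheels below $y$. By Lemma~\ref{lem:permute} we give $w$ the order $M$. One of the other wheels just listed then has an order $g<M$: take $g=m$ if $m<M$, and $g=f$ if $m=M$.

	\emph{Picking up the hub.} Put $d=\deg u'$. Insert $B$ at $y$. By (G2), every $d$th entry of the resulting sequence contains one loose wheel, and the other entries are short. Cut off $hd$ entries. This leaves an unramified vertex in place of $y$. The tree $H$ that we have cut off consists of a vertex of order $h$, which we again call $y$, surrounded by $h$ wheels of orders $e_1,\ldots,e_h\leq M$. By permuting the orders beforehand we ensure that $g$ is one of the $e_j$.

	Suppose that we turn the mark of $H$ around $y$ by a multiple of $d$ places, keeping the mark of $A$ fixed. If we then reverse the cut, we obtain the original state up to a permutation of the orders of loose wheels. By Lemma~\ref{lem:permute}, these $h$ choices of a mark in $H$ give equivalent states. With $L=2|F|$, consecutive choices are $e_jL$ steps apart in the tour of $H$. In particular two of them are $gL$ steps apart.

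	\emph{Putting it down.} Let $\psi$ be the dart of $F$ that enters $u'$ on the path from $u$. Move the marks along the stretch, forwards or backwards, until the mark of $A$ runs through the children of $w$. Each of the short children at positions $1,\ldots,M-1$ contains one dart of phase $\psi$. These darts are marked at times
	\begin{equation}\label{eq:times}
		\tau+L,\;\tau+2L,\;\ldots,\;\tau+(M-1)L
	\end{equation}
	for some $\tau$. Let $T$ be the set of times at which the mark of $H$ has phase $\psi$ and enters $y$, for the periodically continued tour of $H$. Consecutive elements of $T$ differ by $e_jL\leq ML$. So if $T$ misses \eqref{eq:times}, then it contains $\tau$ and $\tau+ML$. The other choice of a mark translates $T$ by $\pm gL$, after which it contains $\tau+gL$ or $\tau+(M-g)L$. We may therefore swap at a time of $T$ that is listed in \eqref{eq:times}. This puts $y$, with $h-1$ of its wheels, into the child at some position $a$ of $w$. What remains of $H$ is a star.

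	\emph{Restoring the order of $w$.} If $M=m$ we are done. Otherwise some loose wheel has order $m$. We make it the center of $B$ and apply Lemma~\ref{lem:shift}(i). This works unless $m$ divides both $a$ and $M$. In that case $f\neq M$, so some loose wheel still has order $f$. We first make that wheel the center of $B$, and use Lemma~\ref{lem:shift}(ii) to replace $a$ by $a+f\bmod M$, which is not divisible by $m$.
\end{proof}

\begin{proposition}\label{prop:transport}
	Let $W,S_1,\ldots,S_n$ be disjoint good branches, and assume one of the following.
	\begin{enumerate}
		\item[(a)] $B=F$, and $W$ contains a ramified vertex.
		\item[(b)] $B=F[e]$ with $e\geq 2$, no equivalent state has a tree smaller than $B$, and $W$ contains a loose wheel whose order $e'$ is not divisible by $e$.
	\end{enumerate}
	Then we can replace these branches by other good branches, keeping $B$ and the rest of $A$, so that all ramified vertices of $S_1,\ldots,S_n$ lie over a single vertex of $F$. In case \textup{(b)} this vertex is $u$.
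\end{proposition}
\begin{proof}
	We use induction on the number of ramified vertices in $S_1,\ldots,S_n$.

	(a) Let $w$ be a deepest ramified vertex of $W$, and let $u$ be its image in $F$. Then $w$ is a loose wheel of order at least $2$, and $B=F[1]$. If all ramified vertices of the $S_i$ lie over $u$ we are done. Otherwise a deepest one that does not is a hub. Apply Lemma~\ref{lem:landing} with $f=1$, and return the order $1$ to $B$. The $S_i$ have lost a ramified vertex, and (a) still holds.

	(b) By Lemma~\ref{lem:permute} and the minimality of $B$, every loose wheel has order at least $e$. Suppose that the $S_i$ contain a hub $y$. Interchange the order $e'$ of the given wheel $w$ of $W$ with that of a wheel below $y$, and let $m\geq e$ be the new order of $w$. Either $m\nmid e$, or $m=e$ and $m\nmid e'$. So Lemma~\ref{lem:landing} applies. Afterwards we return the order $e$ to $B$, and give the order $e'$ to a wheel below the new hub. The $S_i$ have lost a ramified vertex, and (b) still holds.
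\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{A Euclidean Algorithm}\label{sec:euclid}
%%%%%%%%%%%%%%%%%%%%%%

By Lemma~\ref{lem:leaves}, at most one of the partitions $\lambda_i$ has no part equal to $1$ if states exist and one of their trees misses no color; the general case is part of the theorem below. We call a state $(A,B)$ \defn{standard} in either of the following cases:
\begin{enumerate}
	\item[(I)] $B=\Gamma$;
	\item[(II)] $B=\Gamma[E]$ is centered at a color $u$ such that $\lambda_u$ has no part $1$, and $E$ is the largest part of $\lambda_u$.
\end{enumerate}
In case (I) every $\lambda_i$ has a part $1$, and in case (II) every $\lambda_i$ with $i\neq u$ does. Hence all standard states have the same tree $B$. The goal of this section is the following result.

\begin{theorem}\label{thm:euclid}
	Every primitive state is equivalent to a standard state.
\end{theorem}

Suppose that $B$ covers $F$. A \defn{defect} is a vertex $v$ of $A$ with list $(S_1,\ldots,S_{q-1},R)$ such that $S_1,\ldots,S_{q-1}$ are consecutive good branches of the stretch, and $q$ is not a multiple of the degree of the vertex of $F$ around which their phases run. (For $q=1$ this is the tail of the phase of the dart leaving $v$.) By (G1), the top vertex of a minimal branch that is not good is a defect.

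\begin{lemma}\label{lem:defect}
	Let $W$ be a good branch, and take as stretch the full turn that begins with $W$. Either $F$ is a common quotient, or there is a defect whose branches $S_i$ are disjoint from $W$.
\end{lemma}
\begin{proof}
	After $W$, the stretch runs through the other branches at the tail $v$ of the top dart of $W$. If one of them is not good, it contains a defect. If all of them are good, then either $v$ is a defect, or the phases close up after one turn and define a covering $A\to F$.
\end{proof}

The next lemma is the division step of the algorithm.

\begin{lemma}\label{lem:division}
	Let $B=(X_1,\ldots,X_Q)$, with indices read modulo $Q$, be a smallest tree occurring in an equivalence class of states. Suppose that the class contains
	\begin{displaymath}
		\bigl((S_1,\ldots,S_{q-1},R),(X_1,\ldots,X_Q)\bigr)\quad\text{and}\quad\bigl((R,S_1,\ldots,S_{q-1}),(X_q,\ldots,X_{q+Q-1})\bigr),
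	\end{displaymath}
	and that $S_i=X_i$ for all $i$ outside one residue class modulo $Q$. Then $X_{i+q}=X_i$ for all $i$.
\end{lemma}
\begin{proof}
	If $q<Q$, then Lemma~\ref{lem:rotation} produces the smaller tree $(X_1,\ldots,X_q)$. So $q\geq Q$. Suppose that $X_s\neq X_{s+q}$ for some $s$, so that $q>Q$. A cyclic sequence cannot change its value exactly once. Hence this happens for at least two residues $s$, and we may take $1\leq s\leq Q-1$.

	In the cyclic concatenation of the first state, $X_s$ is followed at distance $q$ by $S_{s+q-Q}$. In that of the second state, $S_s$ is followed at distance $q$ by $X_{s+q}$. At most one of $s$ and $s+q$ lies in the exceptional class. By Lemma~\ref{lem:rotation}, we therefore reach a state whose two marked branches are copies of $X_s$ and $X_{s+q}$.

	A branch is determined by the sequence of downward and upward steps in its tour. So if we advance, then at some moment one mark is about to enter a branch $U$ while the other is about to leave a branch $U'$, where one of $U,U'$ lies in $X_s$ and the other in $X_{s+q}$. Swapping at this moment creates a tree whose list consists of $U$ and the children of $U'$. Its size is
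	\begin{displaymath}
		|U|+|U'|-1<|X_s|+|X_{s+q}|\leq|B|,
	\end{displaymath}
	which is a contradiction.
\end{proof}

Lemma~\ref{lem:division} leaves open the possibility that $B$ has a rotational symmetry. We deal with it by the following lemma, whose proof we postpone to the end of the section.

\begin{lemma}\label{lem:strip}
	Consider a state $\bigl((S_1,\ldots,S_{q-1},R),(X_1,\ldots,X_Q)\bigr)$ that exhibits a defect with respect to $F=B=(X_1,\ldots,X_Q)$. Suppose that all ramified vertices of the $S_i$ lie over one vertex of $B$, and that $X_{i+q}=X_i$ for all $i$. Then, for some $p$ and $R'$, the state is equivalent to
	\begin{displaymath}
		\bigl((X_{p+1},\ldots,X_{p+q-1},R'),(X_{p+1},\ldots,X_{p+Q})\bigr).
	\end{displaymath}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
	In the given class choose a state $(A,B)$ with $|B|$ minimal.

	\emph{Step 1: $B$ is a star.} Take $F=B$. If $F$ is a common quotient, then $B=\Gamma$ by primitivity and we are done. Otherwise there is a defect: take any branch, and apply Lemma~\ref{lem:defect} if it is good. If one of the branches $S_i$ of this defect is not short, call it $W$. Then Lemma~\ref{lem:defect} yields a defect whose branches are disjoint from $W$, and we apply Proposition~\ref{prop:transport}(a) to them. In either case we obtain a state
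	\begin{displaymath}
		\bigl((S_1,\ldots,S_{q-1},R),(X_1,\ldots,X_Q)\bigr),\qquad Q\nmid q,
	\end{displaymath}
	with second tree $B$, in which the $S_i$ are good and ramified over at most one vertex of $B$. By (G2), $S_i=X_i$ outside one residue class modulo $Q$. Advancing through the $S_i$ gives the second state of Lemma~\ref{lem:division}. Hence $q$ is a period of the sequence $(X_i)$.

	Let $q_0$ be its least period. From now on let $F=(X_1,\ldots,X_{q_0})$, and let $u$ be the tail of its marked dart. Then $B=F[e]$ with $e=Q/q_0$, and $e'=q/q_0$ is an integer not divisible by $e$. In particular $e\geq 2$. By Lemma~\ref{lem:strip} we may assume that $A$ has a loose wheel of order $e'$ with respect to $F$. Let $W$ be the branch of which it is the top vertex.

	\emph{Step 2: $F=\Gamma$.} Suppose that $F$ is not a common quotient. By Lemma~\ref{lem:defect} and Proposition~\ref{prop:transport}(b), we obtain a defect with respect to $F$ whose branches are ramified only over $u$. We reuse the notation $(S_1,\ldots,S_{q-1},R)$ for its list and $(X_1,\ldots,X_Q)$ for the corresponding list of $B$. Let $v'$ be the vertex of $F$ under the tail of the mark of $B$, so that $\deg v'\nmid q$. By (G2), $S_i=X_i$ unless the phase of $S_i$ points towards $u$. Since $B$ is a star, advancing through the $S_i$ again gives the second state of Lemma~\ref{lem:division}. Hence $X_{i+q}=X_i$ for all $i$.

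	If $v'=u$, this says that $q$ is a multiple of $q_0=\deg v'$, a contradiction. If $v'\neq u$, then $Q=\deg v'$, and the entry $X_j$ that contains the center of $B$ has more than half of the edges of $B$, because $e\geq 2$. It thus differs from all the other entries, which forces $Q\mid q$, again a contradiction. So $F$ is a common quotient, and $F=\Gamma$ by primitivity.

	\emph{Step 3: the largest wheel.} Now $u$ is a color. A slot of color $u$ would be a loose wheel of order $1<e$, contradicting the minimality of $B$. So $\lambda_u$ has no part $1$. Its largest part $E$ is at least $e'>e$, so it is the order of a wheel $v$ of $A$. If $v$ is not the top vertex of $W$, apply Proposition~\ref{prop:transport}(b) to the branches at $v$ that do not contain $W$. By (G2) they become short. So $v$ is loose in either case, and Lemma~\ref{lem:permute} makes it the center of $B$.
\end{proof}

It remains to supply the postponed proof.

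\begin{proof}[Proof of Lemma~\ref{lem:strip}]
	Let $v$ be the defect. We index its entries modulo $q$, with $R$ at index $0$. Let $q_0$ be the least period of $(X_i)$. It divides both $q$ and $Q$, and $B$ is a star over $F_0=(X_1,\ldots,X_{q_0})$. Each $S_i$ is good with respect to $F_0$. We can therefore move the mark of $A$ through the entries other than $R$, and whenever it is at the entry of index $i$, the list of $B$ begins with $X_i$.

	Call $S_i$ \emph{special} if $S_i\neq X_i$. By (G2) there is a residue $j$ modulo $Q$ such that every special entry has these properties with respect to $B$: it is good at the top dart of $X_j$, and it has exactly one ramified vertex, lying over a vertex of $X_j$, whose children are short. In particular it has more than $|B|$ edges. Moreover:
	\begin{equation}\label{eq:spacing}
		\parbox{.82\textwidth}{the distance between two special entries, measured along the side of $v$ that avoids $R$, is a multiple of $Q$.}
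	\end{equation}
	We show how to decrease the number of special entries while preserving these properties.

	Let $R$ have index $p$. Let $a$ be the distance from $R$ forward to the first special entry, and $b$ the distance from the last special entry forward to $R$. By \eqref{eq:spacing} we have $a+b\equiv q\not\equiv 0\pmod Q$. Reflecting both trees turns the two moves into their inverses, so we may assume $Q\nmid a$. Mark $R$ and swap. This gives
	\begin{displaymath}
		\bigl((S_{p+1},\ldots,S_{p+q-1},X_p),(X_{p+1},\ldots,X_{p+Q-1},R)\bigr).
	\end{displaymath}
	Advance by $2\bigl(|X_{p+1}|+\cdots+|X_{p+Q-1}|\bigr)$ steps, so that $R$ is marked in the second tree. We claim that the marked branch of the first tree is then a copy of $X_p$. Granting this, a swap restores $B$ and grafts $R$ in place of that copy.

	If $a>Q$, the marked branch is $S_{p+Q}=X_p$. So $R$ moves forward by $Q$ places, and we repeat until $a<Q$. Then the mark passes $a-1$ entries that are not special and enters the special entry $S=S_{p+a}$. Since $p+a\equiv j\pmod{q_0}$, the number of remaining steps is
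	\begin{displaymath}
		2\bigl(|X_j|+\cdots+|X_{j+Q-a-1}|\bigr)<2|S|.
	\end{displaymath}
	The mark therefore stops inside $S$, at a dart whose phase with respect to $B$ is the top dart of $X_{j-a}$. The tail of this dart lies below the ramified vertex of $S$, and its parent lies in the direction of $X_j$. As $j-a\not\equiv j\pmod Q$, the marked branch is short, so it equals $X_{j-a}=X_p$. This proves the claim.

	After this last graft we advance to the end of $S$, and take $S$, with $R$ inside it, as the new $R$. The entry of index $p$ is now $X_p$. There is one special entry fewer, and \eqref{eq:spacing} still holds. When no special entry is left, we have the desired state.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Hurwitz Orbits}\label{sec:orbits}
%%%%%%%%%%%%%%%%%%%%%%

In this section $F=\Gamma$, and we prove the following counterpart of Theorem~\ref{thm:euclid}.

\begin{theorem}\label{thm:standard}
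	Suppose that the parts of each $\lambda_i$ have greatest common divisor $1$. Then all standard states are equivalent.
\end{theorem}

Since $B$ is a star, the marks of a standard state are irrelevant, and we identify the state with the tree $A$. In case (II), $u$ denotes the color of the center of $B$. In case (I) we have $B=\Gamma[1]$ for every color, so we may choose $u$ freely each time we use Section~\ref{sec:moving}.

An \defn{item} is a color together with an integer $d\geq 2$. To \defn{attach} it at a slot of its color is to replace the slot by a vertex of degree $d$, whose $d-1$ new sheets carry slots of all other colors. Let $K$ be a $\Gamma$-tree and $I$ a set of labeled items. A \defn{filling} of $K$ by $I$ is obtained by attaching all items of $I$, one after the other. The number of slots of color $i$ in a filling is
\begin{equation}\label{eq:slots}
	\#\{\text{slots of color $i$ in $K$}\}+\sum(d-1)-\#\{\text{items of color $i$}\},
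\end{equation}
where the sum runs over the items whose color is not $i$.

\begin{lemma}\label{lem:greedy}
	If the numbers \eqref{eq:slots} are all nonnegative, then every partial filling can be completed.
\end{lemma}
\begin{proof}
	Suppose that no remaining item can be attached. By Lemma~\ref{lem:leaves} they all have the same color $i$, and there is no slot of color $i$. Then \eqref{eq:slots} is negative.
\end{proof}

In the next lemma and the proof after it, $K$ has a ramified vertex, and $K$ and $I$ are such that the fillings are standard states.

\begin{lemma}\label{lem:onehub}
	Suppose that $K$ has no slot of color $u$, and that $I$ consists of one item of color $i\neq u$ and some items of color $u$. Then all fillings of $K$ by $I$ are equivalent.
\end{lemma}
\begin{proof}
	A filling consists of a hub $y$ at a slot of $K$, with loose wheels below it. By Lemma~\ref{lem:permute} only the slot matters. If $K$ has a single ramified vertex, then its rotations act transitively on the slots of color $i$. Otherwise root $K$ at a ramified vertex, and let $w$ be a ramified vertex farthest from the root. Since $K$ has no slot of color $u$, the vertex $w$ is a loose wheel of $K$, of some order $m\geq 2$.

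	In case (I) call the number $1$ \emph{available}. In case (II) call $f$ available if it is the order of a wheel other than $w$, possibly the center of $B$. For each available $f$ we can arrange that $B=\Gamma[f]$ temporarily, without moving $y$ or changing $w$. Indeed, in case (II) we insert $B=\Gamma[E]$ at a wheel of order $f$ and cut off $f$ of the $E$ inserted entries. That wheel gains $E-f$ short children, and the operation can be reversed as long as these are left alone.

	The available numbers generate $\ZZ/m\ZZ$. One of them is therefore not divisible by $m$. With this choice of $B$, Lemma~\ref{lem:landing} moves $y$ from any slot not below $w$ to one of the positions $1,\ldots,m-1$ of $w$. By Lemma~\ref{lem:shift}(ii), two of these positions give equivalent states if they are adjacent in the Cayley graph of $\ZZ/m\ZZ$ with respect to the available numbers. A finite connected graph has a vertex whose removal leaves it connected, and in a Cayley graph every vertex then has this property. Removing the vertex $0$, we see that all positions give equivalent states.
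\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
	If $A$ has no ramified vertex, there is only one standard state. Otherwise all standard states are fillings of the same star $K$ by the same items. So it suffices to show that, for every $K$ and $I$, all fillings of $K$ by $I$ are equivalent. We use induction on $|I|$, in the spirit of the recursion on first letters in \cite[Section~6]{MN}.

	Form a graph whose vertices are the pairs $(z,P)$, where $z$ is a slot of $K$ and $P\in I$ has the color of $z$. Join $(z,P)$ to $(z',P')$ if $z\neq z'$ and $P\neq P'$. For $I\neq\varnothing$, every filling attaches some $P$ at some $z$. By induction, the fillings that attach a given $P$ at a given $z$ are all equivalent. By Lemma~\ref{lem:greedy}, any two adjacent vertices occur in a common filling. We are thus done if the graph is connected.

	This is the case if two colors occur among its vertices. So assume that only one color $i$ occurs, with $\sigma$ slots in $K$ and $\mu$ items in $I$. The graph is then connected if $\sigma,\mu\geq 2$ and $(\sigma,\mu)\neq(2,2)$.

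	Suppose first that all items have color $i$. In case (II) this forces $i=u$, since otherwise the fillings would have slots of color $u$. In case (I) we choose $u=i$. Any two fillings then differ by a permutation of the orders of loose wheels, and Lemma~\ref{lem:permute} applies.

	Suppose now that some item has a color $i'\neq i$. Then $K$ has no slot of color $i'$. By Lemma~\ref{lem:leaves}, no third color occurs in $I$, and $\sigma\geq 2$. If we are in case (II) with $i=u$, then all slots of color $i$ must be filled, including those created by the items of color $i'$. So $\mu>\sigma\geq2$ and the graph is connected. If we are in case (II) with $i\neq u$, then $I$ must contain items of color $u$, so $i'=u$. In case (I) we choose $u=i'$. The case $\mu=1$ is now Lemma~\ref{lem:onehub}, and only $(\sigma,\mu)=(2,2)$ remains.

	In this last case, delete from $K$ all vertices whose color is neither $i$ nor $u$. Every sheet is adjacent to a ramified vertex of color $u$. By the argument of Lemma~\ref{lem:leaves}, each component therefore contains at least two slots of color $i$. So there is only one component, and the deleted vertices were slots. Deleting all slots from $K$ thus leaves a tree with two leaves, that is, a path. Its colored vertices alternate between $u$ and $i$, beginning and ending with $u$. The half-turn about its middle vertex is an automorphism of $K$ that interchanges the two slots $z,z'$ of color $i$. Hence $(z,P)$ and $(z',P)$ occur in isomorphic fillings, and this connects the two components of the graph.
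\end{proof}

We can now prove the results announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
	Suppose that $d>1$ divides all parts of $\lambda_i$. Then $p-\xi_i$ is a $d$th power for every $p\in\HH$. Since $\lambda_i$ has at least two parts by \eqref{eq:RH}, $p$ is decomposable.

	Suppose that there is no such $d$ for any $i$. By Proposition~\ref{prop:dictionary} and Theorems~\ref{thm:euclid} and~\ref{thm:standard}, all pointed factorizations that generate a primitive group are equivalent. Primitivity is constant on equivalence classes, so it remains to construct one such factorization.

	Let $\lambda_u$ have the fewest parts equal to $1$, and let $e$ be its smallest part. We claim that every other $\lambda_i$ has at least $e$ parts equal to $1$. This is clear for $e=1$. If $e\geq2$, then $2\leq\#\lambda_u\leq N/e$, and \eqref{eq:RH} gives $N-\#\lambda_i\leq N/e-2$. So the number of parts $1$ in $\lambda_i$ is at least $N-2N/e+4\geq 2e$.

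	Take $B=\Gamma[e]$, centered at $u$. Let $A$ be a filling of $\Gamma$ by the remaining parts greater than $1$; it exists by the claim and Lemma~\ref{lem:greedy}. Consider the corresponding factorization, and suppose that it preserves a system of $d>1$ blocks of size at least $2$. The transposition fixes every block. The sheets of $B$ form a cycle of $x_u$ and are fixed by the other $x_i$. The blocks that meet them are therefore permuted by the whole group, so they are all the blocks. Hence $x_u$ permutes the $d$ blocks cyclically, and $d$ divides every part of $\lambda_u$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
	Let $t=(\alpha\;\beta)$ be the monodromy of $p$ at $s$. A block of size at least $2$ that contains $\alpha$ also contains $\beta$. So there is a unique minimal such block, and this gives the existence and uniqueness of $p=f\circ g$. Since $t$ fixes every block, the critical values of $f$ lie in $V$, and $g$ has exactly one critical value outside $V'=f^{-1}(V)$, which is simple. Thus $g$ lies on a Hurwitz curve $\HH'$ over $\CC\setminus V'$, determined by its local degrees above the points of $V'$.

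	The map $f\colon\CC\setminus V'\to\CC\setminus V$ is a covering, so every path of $s$ lifts to a path of the free critical value of $g$. Hence $g\mapsto f\circ g$ maps each component of $\HH'$ onto a component of $\HH$. By Theorem~\ref{thm:curve}, the component of $g$ consists of all indecomposable polynomials in $\HH'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
	Hurwitz moves allow us to list the cycle types in the same order in both factorizations, with a transposition last. By Theorem~\ref{thm:curve}, the resulting pointed factorizations are related by the moves \eqref{eq:moves} up to simultaneous conjugation. Both have product $c$, so this conjugation is realized by a power of the full twist.
\end{proof}

\begin{example}
	Let $N=6$ and $\lambda_1=\lambda_2=(2,2,1,1)$. In a proper decomposition $p=f\circ g$, the polynomial $f$ cannot have a single critical value, because neither partition has a common divisor. So $f$ is the cubic with critical values $\xi_1$ and $\xi_2$, and $g$ is quadratic. By Theorem~\ref{thm:all}, the curve $\HH$ has exactly two components.
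\end{example}

%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions}\label{sec:extensions}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Many Critical Values}
Theorem~\ref{thm:orbits} gives the exact range in which the number of critical values alone guarantees uniqueness.

\begin{corollary}
	A polynomial of degree $N$ with more than $N/2$ critical values is determined topologically by its passport. For every even $N\geq 6$, this fails for polynomials with $N/2$ critical values.
\end{corollary}
\begin{proof}
	If there are more than $N/2$ critical values, then one of them is simple. The polynomial is also indecomposable, since a composition of degrees $d$ and $N/d$ with $1<d<N$ has at most $(d-1)+(N/d-1)\leq N/2$ critical values. So Theorem~\ref{thm:orbits} applies. For generic $f$ of degree $N/2$, the polynomial $f(z^2)$ has one simple critical value and $N/2-1$ critical values of type $(2,2,1^{N-4})$. By Theorem~\ref{thm:curve}, an indecomposable polynomial has the same passport.
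\end{proof}

\subsection{Longer Cycles}
We do not classify the orbits for passports without a transposition. A natural next case is to replace $t$ by a cycle of length $h$, starting with the $3$-cycles of \cite{MN}. A state then consists of $h$ trees, and Lemma~\ref{lem:rotation} has a direct analogue. However, each swap now disturbs all $h$ trees, and for odd $h$ one has to expect parity invariants like those found in \cite{MN}.

\subsection{Other Products}
One may also replace the long cycle by a permutation with two cycles, which corresponds to Laurent polynomials. Removing the transposition then no longer leaves two trees, and we do not know whether the analogue of Theorem~\ref{thm:curve} holds.

\end{document}
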